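\documentclass[12pt]{article}
\usepackage{amssymb, latexsym, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newenvironment{proof}{\noindent {\em Proof.}}{\hfill $\Box$\medskip}
\numberwithin{thm}{section} \numberwithin{lem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\heat}{(\partial_t-\Delta)}

\begin{document}
\title{A short proof of Wang's convergence theorem for the Lagrangian
mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the mean curvature flow of the graph of a
symplectomorphism between Riemann surfaces of equal constant curvature
exists for all time and converges smoothly, using one scale-invariant
estimate to exclude singularities at both finite and infinite time.
\end{abstract}

\section{Introduction}

Consider two homeomorphic closed Riemann surfaces $\Sigma_1$ and
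$\Sigma_2$, with metrics of a common constant curvature
$c\in\{-1,0,1\}$ and with area forms $\omega_1$ and $\omega_2$. The
product $M=\Sigma_1\times\Sigma_2$ is K\"ahler--Einstein for the form
$\omega_1-\omega_2$. A diffeomorphism $f:\Sigma_1\to\Sigma_2$ is a
symplectomorphism exactly when its graph $\Sigma$ is Lagrangian in $M$.
We write $\Sigma^t$ for the mean curvature flow starting from $\Sigma$,
$A$ for its second fundamental form and $H$ for its mean curvature
vector, and we set $\eta=*(\omega_1+\omega_2)$ on $\Sigma^t$.

Wang \cite{w1} showed that this flow exists for all time, by means of
Huisken's monotonicity formula \cite{hu} and White's regularity theorem
\cite{wh}. He also obtained smooth convergence for $c=1$, through a
second blow-up at infinite time. Smoczyk \cite{sm2} treated $c\leq 0$
under a restriction on the Lagrangian angle.

Wang removed this restriction in \cite{w2} by discovering that
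$e^{-ct}\int|H|^2/\eta$ is non-increasing. To bound the curvature as
$t\to\infty$, he combined this with $\epsilon$-regularity \cite{il} when
$c=0$, and with a blow-up and Ni's Bernstein theorem \cite{ni} when
$c=-1$. Convergence then came from Simon's theorem \cite{si}. Recently
P.-H. Lee \cite{lee} extended the result to metrics moving by Ricci flow
and proved exponential convergence by energy estimates. His proof also
uses White's theorem at finite times and a separate argument at infinite
time.

Our purpose is to give a simpler proof of the whole statement, long-time
existence included.

\begin{thm}\label{main}
Let $\Sigma_1$, $\Sigma_2$ and $c\in\{-1,0,1\}$ be as above, and let
$f:\Sigma_1\to\Sigma_2$ be any symplectomorphism. The mean curvature
flow $\Sigma^t$ of the graph of $f$ is smooth for all $t\geq0$, and each
$\Sigma^t$ is the graph of a symplectomorphism $f_t$. As $t\to\infty$,
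the flow converges in $C^\infty$ to a minimal Lagrangian submanifold of
$M$, which is again the graph of a symplectomorphism.
\end{thm}

The new ingredient is the estimate
\begin{equation}\label{L4}
\int_0^T\!\!\int_{\Sigma^t}|H|^4<\infty
\end{equation}
on the maximal interval of existence $[0,T)$. It holds for all three
values of $c$, whether $T$ is finite or not. The integral is scale
invariant, so a blow-up limit must be minimal, and Liouville's theorem
then makes it a plane. A single blow-up therefore bounds the curvature
in every case. We use neither Huisken's formula nor the theorems of
White, Ilmanen, Ni and Simon.

We obtain (\ref{L4}) by redoing Wang's computation
\cite[Lemma 3.1]{w2} with half of a lower bound for $\eta$ subtracted
from $\eta$. This shift produces a good quartic term. For $c=-1$ the
shift decays like $e^{-t}$, and the factor $e^{-ct}$ cancels the decay
exactly. Subtracting a constant from such a weight is a device familiar
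from Ecker and Huisken \cite{eh}. Scale-invariant integrals of $H$ were
used as extension criteria for hypersurfaces in \cite{ls,xyz}. The last
step, from exponential decay of $H$ to convergence, is of a standard
kind; compare \cite{li,lee}.

\section{Background material}

Let $F:\Sigma\times[0,T)\to M$ be the maximal smooth solution of
$\partial_tF=H$, with $\Sigma$ oriented by its projection to $\Sigma_1$.
We write $d\mu$ for the induced area form and $|\Sigma^t|$ for the area.
On normal fields, $\nabla$ is the normal connection. The letters $C$,
$C_k$ and $\gamma$ denote positive constants that depend only on $M$,
$f$ and the index $k$. They may change from line to line.

The flow preserves the Lagrangian condition \cite{sm1}. Hence
$\eta=2{*\omega_1}=2{*\omega_2}$, and $|\eta|\leq1$ by Wirtinger's
inequality. We use the following evolution equations; for the last two
see \cite[Section 2]{w1} and \cite[Lemma 5.3]{sm2}:
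\begin{align}
\partial_t g_{ij}&=-2\langle A_{ij},H\rangle,\qquad
\partial_t\,d\mu=-|H|^2d\mu,\label{metric}\\
\heat\eta&=Q\eta,\qquad Q=2|A|^2-|H|^2+c(1-\eta^2),\label{eta}\\
\heat|H|^2&=-2|\nabla H|^2+2|\langle A,H\rangle|^2
+c(2-\eta^2)|H|^2.\label{H}
\end{align}

On a Lagrangian surface, $h_{ijk}=\langle A(e_i,e_j),Je_k\rangle$ is
symmetric in all its indices. Adding
$(h_{111}+h_{122})^2\leq\frac43(h_{111}^2+3h_{122}^2)$ to the same
inequality with $1$ and $2$ exchanged gives
\begin{equation}\label{Q}
|H|^2\leq\tfrac43|A|^2,\qquad\text{so}\qquad
Q\geq\tfrac23|A|^2+\kappa,\quad\text{where }\kappa=\min(c,0).
\end{equation}

Let $\eta_0>0$ be the minimum of $\eta$ at $t=0$. By (\ref{eta}) and the
maximum principle, $\eta$ stays positive and lies above the solution of
$y'=cy(1-y^2)$, $y(0)=\eta_0$. That is,
\begin{equation}\label{lower}
\eta^{-2}-1\leq(\eta_0^{-2}-1)e^{-2ct},
\qquad\text{and in particular}\qquad \eta\geq\eta_0e^{\kappa t}.
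\end{equation}
The projections of $\Sigma^t$ to $\Sigma_1$ and $\Sigma_2$ are thus
local diffeomorphisms of degree one, hence diffeomorphisms. So
$\Sigma^t$ is the graph of a symplectomorphism $f_t$ for every $t<T$. If
$\lambda$ and $\lambda^{-1}$ are the singular values of $df_t$, then
$\eta=2/(\lambda+\lambda^{-1})$. Therefore $|df_t|\leq C$ when $c\geq0$.

We also need three basic facts, which hold for any closed surface
flowing in any compact manifold. See \cite[Section 3]{sm3} for the
extension criterion and the derivative estimates, and \cite{co} or
\cite[Section 5]{ss} for the injectivity radius and compactness.

\begin{enumerate}
\item[(a)] If $|A|$ is bounded on $[0,T)$, then $T=\infty$.

\item[(b)] If $\Lambda\geq1$ and $|A|\leq\Lambda$ on $[0,t]$, then
$|\nabla^kA|\leq C_k\Lambda^{k+1}$ on $[0,t]$ for all $k$. Moreover, the
injectivity radius of $\Sigma^t$ is at least $1/(C\Lambda)$, and its
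geodesic balls of radius $r\leq1/(C\Lambda)$ have area at least $r^2$.

\item[(c)] Multiply the metric of $M$ by $\Lambda_j^2\to\infty$. A
sequence of pointed closed surfaces in these rescaled manifolds, with
uniform bounds on $|\nabla^kA|$ for each $k\geq0$, has a subsequence
that converges smoothly, in the pointed sense, to a complete connected
immersed surface in Euclidean space.
\end{enumerate}

The powers of $\Lambda$ in (b) come from the case $\Lambda=1$ by
scaling, since enlarging the metric only improves the bounds on $M$ and
$\Sigma^0$.

\section{A monotonicity lemma with a shifted weight}

Define
\[
\epsilon=\tfrac12\eta_0e^{\kappa t},\qquad w=\eta-\epsilon,\qquad
V=\frac Hw,\qquad E(t)=\int_{\Sigma^t}\frac{|H|^2}{w}.
\]
By (\ref{lower}), we have $\epsilon\leq w\leq1$.

\begin{lem}\label{mono}
For $0\leq t<T$,
\[
\frac{dE}{dt}\leq cE-\frac{2\epsilon}{3}\int_{\Sigma^t}
\left(|\nabla V|^2+|A|^2|V|^2\right).
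\]
\end{lem}

\begin{proof}
From (\ref{eta}) and (\ref{Q}),
\[
\heat w=Qw+\epsilon(Q-\kappa)\geq Qw+\tfrac23\epsilon|A|^2 .
\]
From (\ref{H}) and $|\langle A,H\rangle|\leq|A||H|$,
\[
\heat|H|^2+2|\nabla H|^2\leq(Q+|H|^2+c)|H|^2 .
\]
Since
\[
w|\nabla V|^2=\frac{|\nabla H|^2}{w}
-\frac{\nabla|H|^2\cdot\nabla w}{w^2}+\frac{|H|^2|\nabla w|^2}{w^3},
\]
the quotient rule gives
\[
\begin{split}
\heat\frac{|H|^2}{w}
&=\frac{\heat|H|^2+2|\nabla H|^2}{w}-|V|^2\heat w-2w|\nabla V|^2\\
&\leq(|H|^2+c)\frac{|H|^2}{w}-\tfrac23\epsilon|A|^2|V|^2-2w|\nabla V|^2.
\end{split}
\]
Integrate over $\Sigma^t$. The term $|H|^4/w$ cancels against the
derivative of $d\mu$, and $w\geq\epsilon$ completes the proof.
\end{proof}

\begin{lem}\label{int}
The estimate (\ref{L4}) holds, and for $0\leq t<T$,
\begin{equation}\label{L2}
\int_t^T\!\!\int_{\Sigma^s}|H|^2\leq Ce^{-\gamma t}.
\end{equation}
\end{lem}

\begin{proof}
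By (\ref{Q}) and $w\leq1$, we have
$\frac23|A|^2|V|^2\geq\frac12|H|^4$. So Lemma \ref{mono} yields
\[
\frac{\eta_0}{4}\int_{\Sigma^t}|H|^4\leq e^{-\kappa t}(cE-E').
\]
If $c\leq0$, the right side is $-(e^{-ct}E)'$, whose integral over
$[0,T)$ is at most $E(0)$. If $c=1$, the right side is $E-E'$, and
\[
E\leq\frac2{\eta_0}\int_{\Sigma^t}|H|^2
=-\frac2{\eta_0}\frac{d}{dt}|\Sigma^t|,
\]
so its integral is at most $E(0)+2|\Sigma^0|/\eta_0$. This proves
(\ref{L4}).

For (\ref{L2}) with $c\leq0$ it is enough to show $E'\leq-\gamma E$,
because $\int|H|^2\leq E$. When $c=-1$, this is immediate from Lemma
\ref{mono}.

When $c=0$, $M$ is a flat torus, and we regard $V$ as an $\R^4$-valued
function. Its differential satisfies
\[
|dV|^2=|\nabla V|^2+|\langle A,V\rangle|^2\leq|\nabla V|^2+|A|^2|V|^2.
\]
Translations preserve area, so $\int wV=\int H=0$. If $a\in\R^4$ is the
mean value of $V$, it follows that
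\[
E=\int_{\Sigma^t}w|V|^2\leq\int_{\Sigma^t}w|V-a|^2
\leq\int_{\Sigma^t}|V-a|^2\leq C\int_{\Sigma^t}|dV|^2 .
\]
The Poincar\'e constant here is independent of $t$, because
$|df_t|\leq C$ makes $\Sigma^t$ uniformly bi-Lipschitz to $\Sigma_1$.
Lemma \ref{mono} now gives $E'\leq-\gamma E$.

When $c=1$, we use the decay of $1-\eta$ (compare \cite{hl}). For every
$s$ we have $|\Sigma^s|\geq\int_{\Sigma^s}\eta=2|\Sigma_1|$. Hence, by
(\ref{metric}) and (\ref{lower}),
\[
\int_t^T\!\!\int_{\Sigma^s}|H|^2\leq|\Sigma^t|-2|\Sigma_1|
=\int_{\Sigma^t}(1-\eta)\leq Ce^{-2t}.
\]
\end{proof}

\section{Proof of the theorem}

We begin with two elementary lemmas. The first turns integral bounds on
$H$ into pointwise ones.

\begin{lem}\label{point}
Suppose $\Lambda\geq1$, $\Lambda^{-2}\leq t<T$ and $|A|\leq\Lambda$ on
$[0,t]$. Then, with $C$ independent of $\Lambda$ and $t$,
\[
\max_{\Sigma^t}\left(\frac{|H|}{\Lambda}\right)^7
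\leq C\int_{t-\Lambda^{-2}}^t\int_{\Sigma^s}|H|^4 .
\]
\end{lem}

\begin{proof}
Let $|H|$ attain its maximum $m\Lambda$ on $\Sigma^t$ at $p$, so that
$m\leq2$. By (b) and (\ref{H}), we have $|\nabla H|\leq C\Lambda^2$ and
$\bigl|\partial_t|H|^2\bigr|\leq C\Lambda^3|H|$ on $[0,t]$. Thus, for a
small $\delta>0$ independent of $\Lambda$ and $t$,
\[
|H|\geq m\Lambda/2\quad\text{on}\quad
B\times[t-\delta m\Lambda^{-2},\,t],
\]
where $B\subset\Sigma$ is the ball about $p$ of radius
$\delta m/\Lambda$ in the metric at time $t$. By (b), $B$ has area at
least $(\delta m/\Lambda)^2$ at time $t$, and by (\ref{metric}) its area
is no smaller at earlier times. So the integral is at least
$\delta^3m^7/16$.
\end{proof}

The second is a Bernstein theorem, proved by the classical argument of
Chern and Osserman \cite{cho}. For entire graphs it is Ni's result
\cite{ni}. We allow the Jacobians to vanish, because the lower bound
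(\ref{lower}) degenerates as $t\to\infty$ when $c=-1$.

\begin{lem}\label{bern}
A complete, connected, oriented, immersed minimal surface $S$ in
$\C\times\C$ with $*\omega_1=*\omega_2\geq0$ is a plane.
\end{lem}

\begin{proof}
Pass to the universal cover. The coordinates $z_1,z_2$ are harmonic on
$S$, so $dz_i=\alpha_i+\overline{\beta_i}$ with holomorphic one-forms
$\alpha_i,\beta_i$. Conformality and the hypothesis say that
\[
\alpha_1\beta_1+\alpha_2\beta_2=0,\qquad
|\alpha_1|^2-|\beta_1|^2=|\alpha_2|^2-|\beta_2|^2\geq0 .
\]
Two nonnegative numbers are determined by their product and their
difference, so
\[
|\alpha_1|=|\alpha_2|\geq|\beta_1|=|\beta_2|.
\]
The induced metric $\sum_i(|\alpha_i|^2+|\beta_i|^2)$ is therefore at
most $4|\alpha_1|^2$. Hence $\alpha_1$ has no zeros and $|\alpha_1|^2$
is a complete metric. A primitive $\zeta:S\to\C$ of $\alpha_1$ is a
local isometry for this metric, so it is a covering map and thus a
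biholomorphism. The ratios $\alpha_i/\alpha_1$ and $\beta_i/\alpha_1$
are bounded entire functions of $\zeta$, and are constant by Liouville's
theorem. So $z_1$ and $z_2$ are real affine functions of $\zeta$.
\end{proof}

We now prove Theorem \ref{main}. The graph property was shown in Section
2. We claim that $|A|$ is bounded on $[0,T)$.

If not, then for each large integer $j$ there is a first time $t_j$ at
which $|A|$ reaches the value $j$, say at the point $p_j$. These times
increase to $T$. By Lemma \ref{point} and (\ref{L4}),
\[
\max_{\Sigma^{t_j}}\left(\frac{|H|}{j}\right)^7
\leq C\int_{t_j-j^{-2}}^T\int_{\Sigma^s}|H|^4\longrightarrow0 .
\]
Multiply the metric of $M$ and the forms $\omega_i$ by $j^2$. In
oriented normal coordinates on the two factors, centered at $p_j$, they
converge to the standard metric and forms of $\C\times\C$. By (b) and
(c), a subsequence of the pointed surfaces $(\Sigma^{t_j},p_j)$
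converges smoothly to a complete, connected, oriented surface immersed
in $\C\times\C$. This surface has $H=0$ and $*\omega_1=*\omega_2\geq0$,
while $|A|=1$ at its base point. This contradicts Lemma \ref{bern} and
proves the claim.

By (a) and (b), $T=\infty$ and every $|\nabla^kA|$ is bounded uniformly
in time. In particular $|H|^4\leq C|H|^2$, so Lemma \ref{point} and
(\ref{L2}) give
\[
\max_{\Sigma^t}|H|\leq Ce^{-\gamma t}.
\]
The inequality $\sup|\phi'|^2\leq4\sup|\phi|\sup|\phi''|$ for functions
on $\R$, applied in parallel frames along geodesics of $\Sigma^t$, gives
\[
\max|\nabla^{k+1}H|^2\leq C_k\max|\nabla^kH|\,\max|\nabla^{k+2}H| .
\]
By induction, every $\nabla^kH$ decays exponentially. By (\ref{metric}),
so do $\partial_tg$ and all its covariant derivatives. The induced
metrics therefore converge smoothly to a Riemannian metric on $\Sigma$.
The bounds on $\nabla^kA$ then bound the maps $F(\cdot,t)$ in every
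$C^k$ norm. These maps converge uniformly, because $\partial_tF=H$
decays exponentially. Hence they converge in $C^\infty$, and the limit
$F_\infty$ is a minimal Lagrangian immersion.

It remains to see that the limit is an embedded graph; here we argue as
in \cite{lee}. On the limit, $\eta\geq0$ and $\int\eta=2|\Sigma_1|>0$,
and (\ref{eta}) becomes $\Delta\eta+Q\eta=0$. The strong maximum
principle gives $\eta>0$. Both projections of $F_\infty$ are then local
diffeomorphisms of degree one, so $F_\infty$ parametrizes the graph of a
symplectomorphism. \hfill$\Box$

\end{document}
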